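\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\owedge}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Width and collapsing with positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov conjectured that a simply connected manifold with isotropic curvature at least $\sigma$ has Urysohn $1$-width at most $C/\sqrt\sigma$. Chow and Wang found counterexamples. We prove a corrected inequality. In even dimensions, given local volume doubling and a local Poincar\'e inequality, the width is bounded in terms of the logarithm of the ratio between the largest and smallest volumes of balls of a fixed radius. The logarithmic rate is optimal. Without any volume assumption, the manifold is uniformly Gromov hyperbolic. In every dimension, the conjectured bound holds if the Ricci curvature is at least $-\eta(n)\sigma$. In contrast, every compact surface with boundary is a Gromov--Hausdorff limit of closed manifolds with isotropic curvature at least one.
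\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large-scale geometry of manifolds with positive isotropic curvature (PIC). The condition originates in the work of Micallef and Moore \cite{MM} on minimal two-spheres, where closed simply connected PIC manifolds are shown to be homotopy spheres. Micallef--Wang \cite{MW} and Seaman \cite{Sea} found that in even dimensions it makes the Weitzenb\"ock term on two-forms positive, and Fraser \cite{Fra} excluded $\mathbb Z^2$ from the fundamental group of a closed PIC manifold. Ricci flow with surgery has since led to a topological classification: see \cite{Ham, CTZ} for dimension four, \cite{Bre} for dimensions at least twelve, and Brendle--Tsiamis \cite{BT} for the extension to all $n\ge5$. The metric picture is much less complete. We begin with two definitions.

\begin{definition}
Let $n\ge4$ and $\sigma>0$. A Riemannian manifold $(M^n,g)$ is \emph{$\sigma$-PIC} if every orthonormal four-frame satisfies
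\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\ge\sigma .
\]
With our conventions the unit sphere is $4$-PIC.
\end{definition}

\begin{definition}
The \emph{Urysohn $1$-width} $\UW_1(M)$ is the infimum of the numbers $D$ for which $M$ has a continuous map to a graph with all fibers of diameter at most $D$.
\end{definition}

Motivated by the case of three-manifolds with positive scalar curvature \cite{GL}, Gromov \cite[\S3]{Gro} conjectured that the universal cover of a closed $\sigma$-PIC manifold satisfies
\begin{equation}\label{eq:conj}
\UW_1(\widetilde M)\le C(n)\,\sigma^{-1/2}.
\end{equation}
Chow and Zhu \cite{CZ} used the Hodge theory of two-forms to bound bandwidth and focal radius of even-dimensional PIC manifolds, under assumptions on the boundary or on the sectional curvature. Recently Chow and Wang \cite{CW} disproved \eqref{eq:conj}: for each $n\ge4$ there are $4$-PIC metrics on $S^n$ of arbitrarily large $1$-width. The general width bound that remains is the codimension-two estimate for positive scalar curvature \cite{OAI}. For almost nonnegative Ricci curvature and noncollapsed manifolds, width bounds under intermediate curvature conditions are given by Antonelli \cite{Ant}.

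One is left with the question of what a PIC metric must do in order to violate \eqref{eq:conj}, and how large the violation can be. Our answer involves only distance and volume. We write $|E|$ for the volume of a set $E$ and $f_E$ for the mean value of a function $f$ on $E$.

\begin{definition}\label{def:regular}
A complete Riemannian manifold is \emph{$A$-regular at scale $\ell$} if
\[
|B(x,2s)|\le A\,|B(x,s)|,\qquad
\int_{B(x,s)}|f-f_{B(x,s)}|\le As\int_{B(x,2s)}|df|
\]
for all points $x$, all $0<s\le\ell$ and all smooth functions $f$. Its \emph{volume ratio} at scale $\ell$ is
\[
\Theta_\ell=\sup_{x,y}\frac{|B(x,\ell)|}{|B(y,\ell)|}\in[1,\infty].
\]
\end{definition}

If $\Ric\ge-K$ with $K\ge0$, then by the Bishop--Gromov and Buser \cite{Bus} inequalities the manifold is $A$-regular at scale $\ell$, with $A$ depending only on $n$ and an upper bound for $K\ell^2$. Regularity is weaker than a Ricci lower bound, since it survives bi-Lipschitz changes of the metric. Our main result is the following.

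\begin{maintheorem}\label{thm:width}
Let $(M^n,g)$ be a complete connected $\sigma$-PIC manifold of even dimension $n\ge4$ with $H^1(M;\R)=0$. Suppose that $M$ is $A$-regular at a scale $\ell\le\sigma^{-1/2}$. Then
\[
\UW_1(M)\le\frac{C}{\sigma\ell}\left(\log\Theta_\ell+\frac1{\sigma\ell^2}\log\frac2{\sigma\ell^2}\right),
\]
where $C$ depends only on $A$.
\end{maintheorem}

At the curvature scale $\ell=\sigma^{-1/2}$ this reads
\[
\UW_1(M)\le C(A)\,\sigma^{-1/2}\,(1+\log\Theta_\ell),
\]
which is Gromov's bound with one correction term. No curvature other than the isotropic curvature enters. If $\Ric\ge-K$, we may take $\ell=(K+\sigma)^{-1/2}$ and obtain
\[
\UW_1(M)\le C(n,\sigma,K)+C(n)\,\frac{\sqrt{K+\sigma}}{\sigma}\,\log\Theta_\ell .
\]
So the width is bounded when balls of radius $\ell$ have comparable volumes, however small these volumes are.

Theorem \ref{thm:width} follows from a more precise statement, which needs no assumption on $\Theta_\ell$. It says that a path can go around a minimizing geodesic only by entering an exponentially collapsed region.

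\begin{maintheorem}\label{thm:detour}
Let $M$ be as in Theorem \ref{thm:width}. There is $C=C(A)$ such that the following hold with $\delta=\frac{C}{\sigma\ell}\log\frac2{\sigma\ell^2}$.
\begin{itemize}
\item[(i)] $M$ is $\delta$-hyperbolic: each side of a triangle of minimizing geodesics lies within distance $\delta$ of the union of the other two.
\item[(ii)] Let $z$ lie on a minimizing geodesic from $x$ to $y$. Every path from $x$ to $y$ that avoids $B(z,\delta)$ contains a point $w$ with
\[
|B(w,\ell)|\le\exp\Big(\frac{C\delta}{\ell}-\frac{\sigma\ell}{C}\,d(z,w)\Big)\,|B(z,\ell)|.
\]
\end{itemize}
\end{maintheorem}

The proofs use PIC only through a lower bound for the Weitzenb\"ock term on two-forms. Proposition \ref{prop:algebra} gives such a bound in odd dimensions too, provided that $\Ric\ge-K$ with $0\le K<\frac14(n-1)(n-3)\sigma$. In that case Theorems \ref{thm:width} and \ref{thm:detour} hold with $\sigma$ replaced by $\frac{n-3}2\sigma-\frac{2K}{n-1}$. When $K$ is small, collapse at the rate required by Theorem \ref{thm:detour}(ii) is impossible, and we recover the conjectured bound in all dimensions.

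\begin{maintheorem}\label{thm:small}
For every $n\ge4$ there are $\eta(n)>0$ and $C(n)$ with the following property. If $(M^n,g)$ is complete, connected and $\sigma$-PIC, with $H^1(M;\R)=0$ and $\Ric\ge-\eta(n)\sigma$, then $\UW_1(M)\le C(n)\sigma^{-1/2}$.
\end{maintheorem}

We next turn to sharpness. The first family of examples shows that the coefficient $1/(\sigma\ell)$ of $\log\Theta_\ell$ in Theorem \ref{thm:width} is optimal up to a dimensional constant. It also shows that $\eta(n)$ cannot be taken large in Theorem \ref{thm:small}.

\begin{maintheorem}\label{thm:sharp}
Let $n\ge4$, $0<\sigma\le\frac14$ and $L\ge\sigma^{-1}\log\sigma^{-1}$. There is a $\sigma$-PIC metric on $S^n$ with
\[
\Sec\ge-2,\qquad \UW_1\ge L,\qquad \log\Theta_1\le C(n)\,\sigma L .
\]
\end{maintheorem}

The second family shows that, without control of the local geometry, PIC does not restrict two-dimensional limits at all. Taking large flat disks, we see that the constant $\delta$ in Theorem \ref{thm:detour}(i) cannot be bounded in terms of $n$ and $\sigma$ alone.

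\begin{maintheorem}\label{thm:surfaces}
Let $n\ge4$ and $\sigma>0$. Every compact connected Riemannian surface $B$ with nonempty boundary is a Gromov--Hausdorff limit of closed $\sigma$-PIC $n$-manifolds. If $B$ is a disk, these can be taken diffeomorphic to $S^n$.
\end{maintheorem}

Both families rest on the mechanism found in \cite{CW}: small spheres placed over a surface, with size given by a superharmonic function.

Here is the idea behind Theorem \ref{thm:detour}. Take the differential of a function that jumps from $0$ to $1$ across the sphere about $x$ through $z$, and cut it off at a distance $r$ from $z$. The resulting one-form $\alpha$ fails to be closed only on a set that is far from the geodesic. We repair it by solving $\Delta_H\beta=d\alpha$, so that $\alpha-d^*\beta=df$. The two-form $\beta$ decays exponentially both in $L^\infty$ and in $L^1$. The $L^\infty$ decay shows that $f$ still separates $x$ from $y$. The $L^1$ decay shows that, far from $z$, the function $f$ can vary only where there is very little volume.

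Several ingredients are classical. Comparison of forms with functions through Kato's inequality is due to Hess, Schrader and Uhlenbrock \cite{HSU}. Elworthy, Li and Rosenberg \cite{ELR} applied it to bounded forms on universal covers with positive Weitzenb\"ock term. The link between bounded primitives of two-cocycles and isoperimetry in groups goes back to Gersten \cite{Ger}. The passage from bottlenecks to trees is due to Manning \cite{Man}, and uses the distance-level argument of \cite{GL}.

Two questions are not settled here. We do not prove Theorems \ref{thm:width} and \ref{thm:detour} in odd dimensions without the restriction on $K$. Also, the examples above are macroscopically two-dimensional, which suggests that $\sigma$-PIC alone bounds the Urysohn $2$-width. This holds for $n=4$ by \cite{OAI}; we do not prove it for $n\ge5$.

Section \ref{sec:poisson} solves the Poisson equation for two-forms and compares the solution with a scalar Green's function. Section \ref{sec:integral} turns this comparison into estimates along paths. Theorems \ref{thm:width}, \ref{thm:detour} and \ref{thm:small} are proved in Section \ref{sec:width}, and Theorems \ref{thm:sharp} and \ref{thm:surfaces} in Section \ref{sec:examples}. The curvature algebra is collected in Appendix \ref{sec:algebra}.

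\section{A Poisson equation for two-forms}\label{sec:poisson}

We write $\Delta=\Div\nabla$ on functions and $\Delta_H=dd^*+d^*d=\nabla^*\nabla+\mathcal R$ on real differential forms. In this section and the next we make the following assumption:
\begin{equation}\label{eq:standing}
\begin{gathered}
\text{$M$ is complete, connected and $A$-regular at scale $10$,}\\
\langle\mathcal R\omega,\omega\rangle\ge\mu|\omega|^2\ \text{ for all two-forms $\omega$},\qquad 0<\mu\le1 .
\end{gathered}
\end{equation}
The letter $C$ denotes constants depending only on $A$.

We use three standard consequences of local doubling and the local Poincar\'e inequality; see \cite[\S5.2]{SC}.
\begin{itemize}
\item[(R1)] For $0<s\le1$ and $k\ge1$ we have $|B(x,ks)|\le e^{Ck}|B(x,s)|$. In particular, a ball of radius $6$ contains at most $C$ points with pairwise distances at least $1$.
\item[(R2)] Let $1\le k\le5$. If $u\ge0$ is locally Lipschitz and weakly subharmonic in $B(x,k+1)$, then $\sup_{B(x,k)}u\le C\,u_{B(x,k+1)}$.
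\item[(R3)] For $0<t\le1$, the heat kernel on functions satisfies
\[
p_t(x,y)\le\frac{C}{|B(x,\sqrt t)|}\exp\Big(-\frac{d(x,y)^2}{Ct}\Big).
\]
\end{itemize}
Let $G(x,y)=\int_0^\infty e^{-\mu t}p_t(x,y)\,dt$ be the Green's function of $\mu-\Delta$. It is positive and symmetric.

\begin{lemma}\label{lem:green}
There is $C_1=C_1(A)\ge1$ such that, with $\varepsilon=\mu/(2C_1)$,
\[
\int_MG(x,y)\,e^{\varepsilon d(x,y)}\,dy\le\frac4\mu\qquad\text{for all }x\in M.
\]
\end{lemma}

\begin{proof}
Let $t\le1$, and divide $M$ into annuli of width $\sqrt t$ about $x$. By (R1) and (R3),
\[
\int_Mp_t(x,y)e^{d(x,y)}\,dy\le C\sum_{k\ge0}e^{-k^2/C+C(k+1)}\le e^{C_1}
\]
for a suitable $C_1\ge1$. Since $p_t(x,\cdot)$ has mass at most one and $\varepsilon<1$, H\"older's inequality gives $\int p_t(x,y)e^{\varepsilon d(x,y)}dy\le e^{C_1\varepsilon}$. By the semigroup property and the triangle inequality, for all $t>0$,
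\[
\int_Mp_t(x,y)e^{\varepsilon d(x,y)}\,dy\le e^{C_1\varepsilon(t+1)}=e^{\mu(t+1)/2}.
\]
Multiply by $e^{-\mu t}$ and integrate in $t$.
\end{proof}

We fix this $\varepsilon$ from now on. It is important that $\varepsilon$ is proportional to $\mu$; this is the source of the sharp coefficient in Theorem \ref{thm:width}.

\begin{proposition}\label{prop:poisson}
Let $\alpha$ be a smooth compactly supported one-form, and let $E=\supp d\alpha$. There is a smooth two-form $\beta$ with the following properties.
\begin{itemize}
\item[(i)] The one-form $\theta=d^*\beta$ satisfies $d\theta=d\alpha$ and $d^*\theta=0$.
\item[(ii)] The function $|\beta|$ is weakly subharmonic on $M\setminus E$.
\item[(iii)] For all $x\in M$ we have $|\beta(x)|\le\int_MG(x,y)\,|d\alpha(y)|\,dy$.
\end{itemize}
\end{proposition}

\begin{proof}
On a complete manifold, $\Delta_H$ is essentially self-adjoint on compactly supported forms \cite{Str}. By \eqref{eq:standing}, its spectrum on two-forms lies in $[\mu,\infty)$. Hence there is $\beta\in L^2$ with $\Delta_H\beta=d\alpha$ and $d\beta\in L^2$. It is smooth by elliptic regularity. The three-form $d\beta$ is square integrable and satisfies $\Delta_Hd\beta=0$. By completeness it is coclosed. Thus $dd^*\beta=d\alpha$, which proves (i).

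Kato's inequality and the Weitzenb\"ock formula give, in the weak sense,
\[
\Delta|\beta|\ge\mu|\beta|-|d\alpha|.
\]
This proves (ii). Let $v=(\mu-\Delta)^{-1}|d\alpha|\in L^2$ be the right-hand side of (iii). Then $\phi=(|\beta|-v)_+$ lies in $L^2$ and satisfies $\Delta\phi\ge\mu\phi$ weakly. Testing with $\zeta^2\phi$, where $\zeta$ is compactly supported, yields
\[
\mu\int_M\zeta^2\phi^2\le\int_M|d\zeta|^2\phi^2 .
\]
By completeness we may let $\zeta\uparrow1$ with $|d\zeta|\to0$ uniformly. Hence $\phi=0$, which is (iii).
\end{proof}

\section{Integral estimates}\label{sec:integral}

We keep the assumption \eqref{eq:standing}. Given $\beta$ as in Proposition \ref{prop:poisson}, put
\[
m(w)=\frac1{|B(w,6)|}\int_{B(w,6)}|\beta| .
\]
Without a Ricci bound we have no pointwise control of $\theta=d^*\beta$. However, its integrals along short paths are controlled by $m$.

\begin{lemma}\label{lem:osc}
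Suppose that $d(w,E)\ge6$ and that $\theta=d\phi$ on $B(w,4)$. Then
\[
|\phi(w')-\phi(w)|\le C\,m(w)\qquad\text{whenever }d(w,w')\le1 .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:poisson}(ii) and (R2), we have $|\beta|\le Cm(w)$ on $B(w,5)$. Choose a cutoff $\zeta$ supported in $B(w,5)$, with $\zeta=1$ on $B(w,4)$ and $|d\zeta|\le2$. Since $d\theta=0$ on $B(w,5)$,
\[
\int\zeta^2|\theta|^2=\int\langle\beta,d(\zeta^2\theta)\rangle\le2\int\zeta\,|d\zeta|\,|\theta|\,|\beta| .
\]
It follows that
\[
\int_{B(w,4)}|\theta|^2\le16\int_{B(w,5)}|\beta|^2\le C\,|B(w,4)|\,m(w)^2 .
\]
Because $d^*\theta=0$, the function $\phi$ is harmonic. Let $\bar\phi$ be its mean on $B(w,2)$. Apply (R2) to the subharmonic function $|\phi-\bar\phi|$, and then the Poincar\'e inequality:
\[
\sup_{B(w,1)}|\phi-\bar\phi|\le\frac{C}{|B(w,2)|}\int_{B(w,2)}|\phi-\bar\phi|
\le\frac{C}{|B(w,4)|}\int_{B(w,4)}|\theta|\le C\,m(w). \qedhere
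\]
\end{proof}

A \emph{chain} from $x$ to $y$ is a sequence $x=w_0,\dots,w_N=y$ with $d(w_j,w_{j+1})\le1$ for all $j$. The next proposition is the main estimate.

\begin{proposition}\label{prop:main}
Assume in addition that $H^1(M;\R)=0$. There is $C_0=C_0(A)$ such that the following holds with
\begin{equation}\label{eq:r}
r=\frac{C_0}{\mu}\log\frac2\mu .
\end{equation}
Let $z$ lie on a minimizing geodesic from $x$ to $y$, with $d(z,x)\ge r+8$ and $d(z,y)\ge r+8$. Then there is a two-form $\beta$ such that:
\begin{itemize}
\item[(i)] $|\beta(w)|\le C\mu^{-1}e^{\varepsilon(r-d(w,z))}$ for all $w\in M$;
\item[(ii)] $\int_M|\beta(w)|\,e^{\varepsilon d(w,z)}\,dw\le e^{Cr}\,|B(z,1)|$;
\item[(iii)] every chain from $x$ to $y$ with $d(w_j,z)\ge r+8$ for all $j$ satisfies $\sum_jm(w_j)\ge C^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
We take $C_0\ge50$, so that $r\ge32$ and $r\ge\mu^{-1}$. Let $\gamma:[-a,b]\to M$ be the given geodesic, with unit speed and $\gamma(0)=z$.

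\smallskip
\noindent\emph{Step 1: the one-form.}
Choose smooth functions $\rho_x,\rho_z$ that differ from $d(\cdot,x)$ and $d(\cdot,z)$ by at most $\frac12$ and have gradients of length at most $2$; see \cite{GW}. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$ and $|\chi'|\le1$. Set
\[
u=\chi(\rho_x-a),\qquad \psi=1-\chi(\rho_z-r),\qquad \alpha=\psi\,du .
\]
Then $\alpha$ is supported in $B(z,r+2)$. We have $|d\alpha|\le4$, and $E=\supp d\alpha$ satisfies
\begin{equation}\label{eq:support}
E\subset\{w:\ |d(w,x)-a|<2,\ |d(w,z)-r|<2\}.
\end{equation}
Let $\beta$ and $\theta$ be given by Proposition \ref{prop:poisson}. The form $\alpha-\theta$ is closed, so
\[
\alpha-\theta=df
\]
for a smooth function $f$ on $M$.

\smallskip
\noindent\emph{Step 2: decay.}
By Proposition \ref{prop:poisson}(iii) and Lemma \ref{lem:green},
\begin{equation}\label{eq:sup}
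|\beta(w)|\le4\int_EG(w,w')\,dw'\le\frac{16}{\mu}\,e^{-\varepsilon d(w,E)}.
\end{equation}
Together with \eqref{eq:support}, this gives (i). Using Lemma \ref{lem:green} in the other variable, we get
\begin{align*}
\int_M|\beta(w)|e^{\varepsilon d(w,z)}\,dw
&\le4\int_Ee^{\varepsilon d(w',z)}\int_MG(w,w')e^{\varepsilon d(w,w')}\,dw\,dw'\\
&\le\frac{16}{\mu}\,e^{\varepsilon(r+2)}\,|B(z,r+2)| .
\end{align*}
Now (ii) follows from (R1) and $\mu^{-1}\le r$.

\smallskip
\noindent\emph{Step 3: $f$ separates $x$ from $y$.}
Since $\gamma$ is minimizing, $d(\gamma(t),x)=a+t$ and $d(\gamma(t),z)=|t|$. Hence $du$ vanishes at $\gamma(t)$ unless $|t|<2$, and at such points $\psi=1$. Therefore
\[
\int_\gamma\alpha=u(y)-u(x)=1 .
\]
By \eqref{eq:support},
\begin{equation}\label{eq:far}
d(\gamma(t),E)\ge\max\{|t|,\,r-|t|\}-2\ge\frac r4+\frac{|t|}2-2\ge6 .
\end{equation}
Moreover, $\theta$ is exact on each ball $B(\gamma(t),4)$. Indeed, if $|t|\le6$ then $\psi=1$ on this ball, and $\theta=d(u-f)$ there. If $|t|>6$ then $du=0$ on this ball, and $\theta=-df$ there.

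Divide $\gamma$ into consecutive arcs starting at the points $\gamma(t_k)$, where $t_k=-a+k$. Each arc has length at most one. Lemma \ref{lem:osc}, \eqref{eq:sup} and \eqref{eq:far} give
\[
\Big|\int_\gamma\theta\Big|\le C\sum_km(\gamma(t_k))
\le\frac C\mu\sum_ke^{-\varepsilon(r/4+|t_k|/2)}\le\frac C{\mu^2}\,e^{-\varepsilon r/4}.
\]
The constant here does not depend on $C_0$, and $e^{-\varepsilon r/4}=(\mu/2)^{C_0/(8C_1)}$. We fix $C_0$ so large that the right-hand side is at most $\frac12$ for all $\mu\in(0,1]$. Then
\begin{equation}\label{eq:jump}
f(y)-f(x)\ge\tfrac12 .
\end{equation}

\smallskip
\noindent\emph{Step 4: chains.}
If $d(w_j,z)\ge r+8$, then $B(w_j,6)$ misses the support of $\alpha$. So $\theta=-df$ on this ball, and Lemma \ref{lem:osc} gives $|f(w_{j+1})-f(w_j)|\le Cm(w_j)$. Summing over $j$ and using \eqref{eq:jump} proves (iii).
\end{proof}

\section{Width estimates}\label{sec:width}

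We first combine part (iii) of Proposition \ref{prop:main} with each of the two decay estimates.

\begin{proposition}\label{prop:normalized}
Assume \eqref{eq:standing} and $H^1(M;\R)=0$, and let $r$ be given by \eqref{eq:r}. Let $z$ lie on a minimizing geodesic from $x$ to $y$.
\begin{itemize}
\item[(i)] If $\gamma_1,\gamma_2$ are minimizing geodesics from $x$ and from $y$ to a common point, then $d(z,\gamma_1\cup\gamma_2)\le Cr$.
\item[(ii)] Every path from $x$ to $y$ that avoids $B(z,r+8)$ contains a point $w$ with
\[
|B(w,1)|\le e^{Cr-\varepsilon d(z,w)}\,|B(z,1)| .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $D=d(z,\gamma_1\cup\gamma_2)$. We may assume $D\ge r+8$, so Proposition \ref{prop:main} applies. Parametrize $\gamma_i$ by arclength so that $\gamma_i(0)$ is a point nearest to $z$, at distance $D_i\ge D$. Since $\gamma_i$ is minimizing,
\[
d(\gamma_i(t),z)\ge\max\{D_i,\,|t|-D_i\}\ge\frac D2+\frac{|t|}4 .
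\]
Form a chain from the endpoints of $\gamma_1,\gamma_2$ and the points with integer parameter. Parts (i) and (iii) of Proposition \ref{prop:main} give
\[
C^{-1}\le\frac C\mu\,e^{\varepsilon(r-D/2)}\sum_{k\in\mathbb Z}e^{-\varepsilon|k|/4}\le\frac C{\mu^2}\,e^{\varepsilon(r-D/2)} .
\]
Hence $D\le2r+2\varepsilon^{-1}\log(C\mu^{-2})\le Cr$.

(ii) Among all chains from $x$ to $y$ whose points lie on the path, choose one with the fewest points. Then $d(w_i,w_j)>1$ whenever $|i-j|\ge2$. Applying (R1) to the even and the odd indices separately, we see that no point lies in more than $C$ of the balls $B(w_j,6)$. Parts (ii) and (iii) of Proposition \ref{prop:main} now give
\begin{align*}
C^{-1}&\le\sum_j\frac1{|B(w_j,1)|}\int_{B(w_j,6)}|\beta|\\
&\le C\max_j\frac{e^{-\varepsilon d(w_j,z)}}{|B(w_j,1)|}\int_M|\beta|\,e^{\varepsilon d(\cdot,z)}
\le e^{Cr}\,|B(z,1)|\,\max_j\frac{e^{-\varepsilon d(w_j,z)}}{|B(w_j,1)|}.
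\end{align*}
Take $w$ to be the point $w_j$ at which the maximum is attained.
\end{proof}

The following lemma is a form of Manning's bottleneck criterion \cite{Man}. We include the short proof.

\begin{lemma}\label{lem:bottleneck}
Let $M$ be complete and connected, and let $D>0$. Suppose that whenever $z$ lies on a minimizing geodesic from $x$ to $y$, every path from $x$ to $y$ comes within distance $D$ of $z$. Then $\UW_1(M)\le10D$.
\end{lemma}

\begin{proof}
Fix $o\in M$ and put $\rho=d(\cdot,o)$. For integers $k\ge0$ let $V_k=\{|\rho-kD|<D\}$. We claim that every component of $V_k$ has diameter at most $10D$. This is clear for $k\le3$.

Let $k\ge4$, and let $p,q$ lie in one component of $V_k$. Choose minimizing geodesics $[o,p]$ and $[o,q]$, and let $z\in[o,p]$ satisfy $\rho(z)=(k-3)D$. Follow $[o,q]$ and then a path in $V_k$ from $q$ to $p$. The second part stays at distance more than $2D$ from $z$. Hence some $z'\in[o,q]$ has $d(z,z')\le D$, and so $\rho(z')\ge(k-4)D$. Therefore
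\[
d(p,q)\le d(p,z)+d(z,z')+d(z',q)\le4D+D+5D ,
\]
which proves the claim.

The components of the sets $V_k$ form an open cover of multiplicity at most two, so its nerve is a graph. Choose a partition of unity $(\chi_k)$ on $[0,\infty)$ with $\supp\chi_k\subset\{|t-kD|<D\}$. Send $p\in M$ to the point of the nerve that has weight $\chi_k(\rho(p))$ at the component of $V_k$ containing $p$. This map is continuous, and each fiber lies in one member of the cover.
\end{proof}

\subsection{Proof of Theorems \ref{thm:width} and \ref{thm:detour}}
By Proposition \ref{prop:algebra}(i), we have $\mathcal R\ge\frac{n-2}2\sigma\ge\sigma$ on two-forms. This is the only use of PIC and of the parity of $n$. Multiply all lengths by $10/\ell$. Then \eqref{eq:standing} holds with $\mu=\sigma\ell^2/100$. By (R1), the volumes of concentric balls of radii $1$ and $10$ differ by a factor of at most $C$. After scaling back, Proposition \ref{prop:normalized} becomes Theorem \ref{thm:detour}.

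For Theorem \ref{thm:width} we may assume $\Theta_\ell<\infty$. In the rescaled metric, $|B(z,1)|\le C\Theta_\ell|B(w,1)|$ for all $z$ and $w$. So the point $w$ in Proposition \ref{prop:normalized}(ii) satisfies $\varepsilon\,d(z,w)\le Cr+\log\Theta_\ell$. The hypothesis of Lemma \ref{lem:bottleneck} therefore holds with
\[
D=\max\big\{r+8,\ \varepsilon^{-1}(Cr+\log\Theta_\ell)\big\}
\le\frac C\mu\Big(\log\Theta_\ell+\frac1\mu\log\frac2\mu\Big).
\]
Scaling back gives the stated bound. \qed

\subsection{Proof of Theorem \ref{thm:small}}
Rescale so that $\sigma=1$, and suppose that $\Ric\ge-\eta$ with $\eta\le1$. Proposition \ref{prop:algebra} gives $\mathcal R\ge\frac12$ on two-forms for every $n\ge4$. Thus \eqref{eq:standing} holds with $\mu=\frac12$ and $A=A(n)$. The numbers $\varepsilon$ and $r$ then depend only on $n$, and not on $\eta$. Choose $\eta$ so small that $\sqrt{(n-1)\eta}\le\varepsilon/2$.

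Let $z$ and $w$ be as in Proposition \ref{prop:normalized}(ii), and put $s=d(z,w)$. The Bishop--Gromov inequality gives
\[
|B(z,1)|\le|B(w,s+1)|\le(s+1)^n\,e^{\varepsilon(s+1)/2}\,|B(w,1)| .
\]
Comparing with Proposition \ref{prop:normalized}(ii), we obtain $e^{\varepsilon s/2}\le C(n)(s+1)^n$. Hence $s\le C(n)$, and Lemma \ref{lem:bottleneck} applies with $D=C(n)$. \qed

\section{Examples}\label{sec:examples}

Let $(B,h)$ be a compact connected surface with nonempty boundary and Gauss curvature $K_h$. Let $U$ be a smooth function on $B$ that is positive in the interior, with $U=0$ and $dU\ne0$ along $\partial B$. For $\tau>0$, consider
\[
M_\tau=\{(x,y)\in B\times\R^{n-1}:\ |y|^2=\tau U(x)\},
\]
with the metric $g$ induced by the product metric. This is a smooth closed connected $n$-manifold. The projection $\pi:M_\tau\to B$ is surjective and $1$-Lipschitz. If $B$ is the unit disk, then $U/(1-|x|^2)$ is smooth and positive, and rescaling the $y$ variable identifies $M_\tau$ with $S^n$. We put
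\[
W^2=4\tau U+\tau^2|dU|^2 .
\]

The following criterion is a hypersurface analogue of \cite[Lemma 3.1]{CW}, and the algebra in its proof follows that lemma.

\begin{lemma}\label{lem:criterion}
Suppose that
\[
-\Delta_hU\ge\sigma U,\qquad \tau\nabla^2U\ge-h,\qquad \sigma W^2\le4,\qquad K_hW^2\ge-1 .
\]
Then $M_\tau$ is $\sigma$-PIC. In particular, if $-\Delta_hU\ge\sigma U$, then $M_\tau$ is $\sigma$-PIC for all small $\tau$.
\end{lemma}

\begin{proof}
The gradient of $|y|^2-\tau U$ has length $W$ along $M_\tau$. The unit normal has $B$-component $\nu_B=-\tau\nabla U/W$. Put $t=|\nu_B|^2$, so that $1-t=4\tau U/W^2$. Since $g=\pi^*h+|dy|^2$, the second fundamental form is
\begin{equation}\label{eq:second}
\mathrm{II}=\frac1W\big(2|dy|^2-\tau\,\pi^*\nabla^2U\big)=\frac2W\,(g-S),
\end{equation}
where $S=\pi^*s$ and $s=h+\frac\tau2\nabla^2U\ge\frac12h$.

Let $\varpi$ be the pullback of a local area form of $h$. We use the Kulkarni--Nomizu product, normalized so that the unit sphere has curvature tensor $\frac12g\owedge g$. Since $\frac12S\owedge S=(\det_hs)\,\varpi\otimes\varpi$, the Gauss equation gives
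\[
R=\frac4{W^2}\Big(\frac12g\owedge g-S\owedge g\Big)+\Big(K_h+\frac{4\det_hs}{W^2}\Big)\varpi\otimes\varpi .
\]
The last coefficient is at least $K_h+W^{-2}\ge0$. Because $\varpi\wedge\varpi=0$, the isotropic curvature of $\varpi\otimes\varpi$ on any four-frame equals
\[
(\varpi_{13}-\varpi_{24})^2+(\varpi_{14}+\varpi_{23})^2\ge0 .
\]
The isotropic curvature of $S\owedge g$ equals $2\sum_{i=1}^4S_{ii}$, which is at most $2\tr_gS$ because $S\ge0$. Finally,
\[
\tr_gS=\tr_hs-s(\nu_B,\nu_B)\le2+\frac\tau2\Delta_hU-\frac t2 .
\]
So every isotropic curvature of $R$ is at least
\[
\frac8{W^2}\,(2-\tr_gS)\ge\frac{4\tau\sigma U+4t}{W^2}=\sigma(1-t)+\frac{4t}{W^2}\ge\sigma. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $B$ be a disk of radius $L$ in the hyperbolic plane, and let $\rho$ be the distance from its center. Set
\[
a=2\sigma\le\tfrac12,\qquad U_0=(\cosh\rho)^{-a},\qquad U=U_0-(\cosh L)^{-a},\qquad \tau=\tfrac15 .
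\]
We have $U'=-a\tanh\rho\,U_0$. The radial and angular eigenvalues of $\nabla^2U$ are
\[
U''=\big(a^2\tanh^2\rho-a\cosh^{-2}\rho\big)U_0\qquad\text{and}\qquad U'\coth\rho=-aU_0 .
\]
Hence $-\Delta_hU\ge a(1-a)U_0\ge\sigma U$. Also $\nabla^2U\ge-\frac12h$ and $W^2\le1$. By Lemma \ref{lem:criterion}, the sphere $M=M_\tau$ is $\sigma$-PIC.

\smallskip
\noindent\emph{Sectional curvature.}
By continuity it suffices to work where $0<\rho<L$. By \eqref{eq:second}, the principal curvatures are $2/W$ with multiplicity $n-2$, an angular one $\tau aU_0/W\in[0,2/W]$, and a radial one
\[
\kappa=\frac2W\Big(1-(1-t)\big(1+\tfrac\tau2U''\big)\Big)=\frac{2\tau^2}{W^3}\big(U'^2-2UU''\big).
\]
We have
\[
U'^2-2UU''\ge a^2\tanh^2\rho\,(U_0^2-2UU_0)\ge-a^2U^2 .
\]
Since $W^2\ge4\tau U$, this gives $(2/W)\kappa\ge-a^2/4$. Thus the product of any two principal curvatures is at least $-a^2/4$. The ambient sectional curvature is at least $-1$, so $\Sec_M\ge-1-a^2/4\ge-2$.

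\smallskip
\noindent\emph{Width.}
Fix a unit vector $e\in\R^{n-1}$. The exponential map of the hyperbolic plane does not decrease distances, and $\pi$ is $1$-Lipschitz. So the continuous map
\[
v\longmapsto\big(\exp v,\ \sqrt{\tau U(\exp v)}\,e\big)
\]
from the Euclidean square $[-\frac L2,\frac L2]^2$ to $M$ does not decrease distances. By the Lebesgue covering lemma, any continuous map from this square to a graph has a fiber meeting two opposite sides. Hence $\UW_1(M)\ge L$.

\smallskip
\noindent\emph{Volumes.}
The function $\rho$ is convex along geodesics of $B$, so along each of them $\sqrt{\tau U}$ has total variation at most $2\sqrt\tau$. Lifting a geodesic and then moving within a fiber, we get
\[
d_M(p,q)\le d_B(\pi p,\pi q)+6\sqrt\tau\le d_B(\pi p,\pi q)+3 .
\]
Note that $L>2$. Given $p\in M$, choose $x'\in B$ with $\rho(x')\le L-2$ and $d_B(\pi p,x')\le2$. The preimage of the unit disk about $x'$ lies in $B(p,6)$. On this disk $\rho\le L-1$, so
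\[
U\ge\int_{L-1}^L a\tanh\rho\,(\cosh\rho)^{-a}\,d\rho\ge a\tanh(1)\,e^{-aL}.
\]
Therefore $|B(p,6)|\ge c(n)(ae^{-aL})^{(n-2)/2}$ for some $c(n)>0$. By the Bishop--Gromov inequality, $|B(p,1)|$ satisfies a lower bound of the same form, and $|B(p,1)|\le C(n)$. We conclude that
\[
\log\Theta_1\le C(n)\big(1+\log a^{-1}+aL\big)\le C(n)\,\sigma L,
\]
where the last step uses $\sigma L\ge\log\sigma^{-1}>1$. \qed

\subsection{Proof of Theorem \ref{thm:surfaces}}
We first show that the lowest Dirichlet eigenvalue $\lambda_1$ of a surface can be made large with almost no change in distances.

\begin{lemma}\label{lem:valleys}
Let $(B,h_0)$ be a compact connected surface with nonempty boundary, and let $\sigma,\delta>0$. There is a smooth metric $h$ on $B$ with $\lambda_1(h)\ge\sigma$ and $d_{h_0}\le d_h\le d_{h_0}+5\delta$.
\end{lemma}

\begin{proof}
As $\partial B\ne\emptyset$, there is a smooth function $\varphi\ge0$ on $B$ without critical points. Let $X=\nabla\varphi/|\nabla\varphi|$, and let $\xi$ be the one-form dual to $X$, both with respect to $h_0$. For $N>0$ put
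\[
h_1=\xi\otimes\xi+e^{2N\varphi}(h_0-\xi\otimes\xi)\ge h_0 .
\]
Then $|X|_{h_1}=1$ and $\Div_{h_1}X=N|\nabla\varphi|+\Div_{h_0}X$. Fix $N$ so large that $\Div_{h_1}X\ge2\sqrt{2\sigma}$. For $v$ vanishing on $\partial B$, we have in the metric $h_1$
\[
2\sqrt{2\sigma}\int v^2\le\int v^2\Div X\le2\,\|v\|_{L^2}\|dv\|_{L^2}.
\]
Hence $\lambda_1(h_1)\ge2\sigma$.

Choose a finite set that is $\delta$-dense for $h_1$. Join each pair of its points by a smooth path whose $h_0$-length exceeds their $h_0$-distance by at most $\delta$. The union $\Gamma$ of these paths is compact and has measure zero. Choose smooth functions $\zeta_j:B\to[0,1]$ that equal $1$ on $\Gamma$ and tend to $0$ at every point outside $\Gamma$. Put
\[
h^{j}=\zeta_jh_0+(1-\zeta_j)h_1 .
\]
Then $h_0\le h^j\le h_1$, and $h^j=h_0$ along $\Gamma$. This gives $d_{h_0}\le d_{h^j}\le d_{h_0}+5\delta$.

The metrics $h^j$ are uniformly equivalent and converge to $h_1$ almost everywhere. Their normalized first eigenfunctions are bounded in $H^1_0$, so subsequences converge weakly in $H^1_0$ and strongly in $L^2$. By lower semicontinuity of the energy, $\liminf_j\lambda_1(h^j)\ge\lambda_1(h_1)\ge2\sigma$. Take $h=h^j$ with $j$ large.
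\end{proof}

Let $h$ be given by Lemma \ref{lem:valleys}, and let $U$ be its positive first Dirichlet eigenfunction. By the Hopf lemma, $dU\ne0$ on $\partial B$. Lemma \ref{lem:criterion} shows that $M_\tau$ is $\sigma$-PIC for small $\tau$.

Rescaling $y$ identifies $M_\tau$ with the fixed manifold $M_1$, carrying the metric $\pi^*h+\tau|dy|^2$. Let $d_\tau$ be the corresponding distance. Then $d_\tau(p,q)\ge d_h(\pi p,\pi q)$. If $p$ and $q$ lie over the interior of $B$, we may lift an almost minimizing interior path to a smooth path from $p$ to $q$. This shows that $d_\tau(p,q)\to d_h(\pi p,\pi q)$ as $\tau\to0$. Such pairs are dense, and the functions $d_\tau\le d_1$ are equicontinuous, so the convergence is uniform. Hence $M_\tau\to(B,h)$ in the Gromov--Hausdorff sense. Letting $\delta\to0$ completes the proof. \qed

\appendix

\section{The Weitzenb\"ock term on two-forms}\label{sec:algebra}

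Part (i) of the next proposition is proved in \cite[Section 3]{CZ}, following \cite{MW}. We repeat the argument because part (ii) builds on it.

\begin{proposition}\label{prop:algebra}
Let $(M^n,g)$ be $\sigma$-PIC, and let $\omega$ be a two-form.
\begin{itemize}
\item[(i)] If $n$ is even, then $\langle\mathcal R\omega,\omega\rangle\ge\frac{n-2}2\sigma\,|\omega|^2$.
\item[(ii)] If $n$ is odd and $\Ric\ge-K$ with $K\ge0$, then
\[
\langle\mathcal R\omega,\omega\rangle\ge\Big(\frac{n-3}2\sigma-\frac{2K}{n-1}\Big)|\omega|^2 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $k=\lfloor n/2\rfloor$. At a given point, choose an orthonormal frame in which
\[
\omega=\sum_{a=1}^k\lambda_a\,e^{2a-1}\wedge e^{2a},\qquad\lambda_1\ge\dots\ge\lambda_k\ge0 .
\]
Then $|\omega|^2=\sum_a\lambda_a^2$. For $a<b$, put
\begin{gather*}
P_{ab}=\sum_{i\in\{2a-1,2a\}}\ \sum_{j\in\{2b-1,2b\}}R_{ijij},\qquad B_{ab}=R_{2a-1,2a,2b-1,2b},\\
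T_{ab}=(\lambda_a^2+\lambda_b^2)P_{ab}-4\lambda_a\lambda_bB_{ab}.
\end{gather*}
Let $Q_a=R_{2a-1,n,2a-1,n}+R_{2a,n,2a,n}$ if $n$ is odd, and $Q_a=0$ if $n$ is even. The formula
\[
\langle\mathcal R\omega,\omega\rangle=\sum_{i,j,l}\Ric_{ij}\omega_{il}\omega_{jl}-\frac12\sum_{i,j,p,q}R_{ijpq}\omega_{ij}\omega_{pq}
\]
becomes
\begin{equation}\label{eq:expansion}
\langle\mathcal R\omega,\omega\rangle=\sum_{a<b}T_{ab}+\sum_a\lambda_a^2Q_a .
\end{equation}
The frames $(e_{2a-1},e_{2a},e_{2b-1},\pm e_{2b})$ give $P_{ab}-2|B_{ab}|\ge\sigma$. Hence
\begin{equation}\label{eq:pair}
T_{ab}\ge(\lambda_a^2+\lambda_b^2)\,\sigma .
\end{equation}
Summing over $a<b$ proves (i).

Now let $n$ be odd and $a<k$. For $t\in[0,1]$ and $s=\sqrt{1-t^2}$, average the isotropic curvatures of the four frames
\[
(e_{2a-1},\,e_{2a},\,e_{2k-1},\,te_{2k}\pm se_n),\qquad
(e_{2a-1},\,e_{2a},\,e_{2k},\,-te_{2k-1}\pm se_n).
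\]
The terms that are odd in $s$ cancel, leaving
\[
\tfrac12(1+t^2)P_{ak}+(1-t^2)Q_a-2tB_{ak}\ge\sigma .
\]
If $\lambda_a>0$, take $t=\lambda_k/\lambda_a$ and multiply by $2\lambda_a^2$. This gives
\[
T_{ak}+2(\lambda_a^2-\lambda_k^2)Q_a\ge2\lambda_a^2\sigma\ge(\lambda_a^2+\lambda_k^2)\sigma ,
\]
which also holds trivially if $\lambda_a=0$. Averaging with \eqref{eq:pair}, we obtain
\[
T_{ak}+(\lambda_a^2-\lambda_k^2)Q_a\ge(\lambda_a^2+\lambda_k^2)\sigma .
\]
In \eqref{eq:expansion}, use this inequality for the pairs $(a,k)$ and use \eqref{eq:pair} for the remaining pairs. Since $\sum_aQ_a=\Ric(e_n,e_n)$, the result is
\[
\langle\mathcal R\omega,\omega\rangle\ge(k-1)\sigma|\omega|^2+\lambda_k^2\Ric(e_n,e_n).
\]
As $\lambda_k^2\le|\omega|^2/k$, part (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant} G. Antonelli, \emph{Universal volume growth bounds from positive intermediate curvature}, arXiv:2608.14507.

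\bibitem{Bre} S. Brendle, \emph{Ricci flow with surgery on manifolds with positive isotropic curvature}, Ann. of Math. (2) \textbf{190} (2019), 465--559.

\bibitem{BT} S. Brendle and R. Tsiamis, \emph{Ricci flow on manifolds with positive isotropic curvature in all dimensions}, arXiv:2610.02325.

\bibitem{Bus} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 213--230.

\bibitem{CTZ} B.-L. Chen, S.-H. Tang and X.-P. Zhu, \emph{Complete classification of compact four-manifolds with positive isotropic curvature}, J. Differential Geom. \textbf{91} (2012), 41--80.

\bibitem{CW} T.-K. A. Chow and Y. Wang, \emph{Rigidity and flexibility under positive isotropic curvature}, arXiv:2609.11702.

\bibitem{CZ} T.-K. A. Chow and J. Zhu, \emph{Bandwidth and focal radius with positive isotropic curvature}, arXiv:2405.20129.

\bibitem{ELR} K. D. Elworthy, X.-M. Li and S. Rosenberg, \emph{Bounded and $L^2$ harmonic forms on universal covers}, Geom. Funct. Anal. \textbf{8} (1998), 283--303.

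\bibitem{Fra} A. Fraser, \emph{Fundamental groups of manifolds with positive isotropic curvature}, Ann. of Math. (2) \textbf{158} (2003), 345--354.

\bibitem{Ger} S. M. Gersten, \emph{Cohomological lower bounds for isoperimetric functions on groups}, Topology \textbf{37} (1998), 1031--1072.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

\bibitem{Gro} M. Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Functional analysis on the eve of the 21st century, Vol. II, Progr. Math. 132, Birkh\"auser, 1996, 1--213.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem{Ham} R. S. Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. \textbf{5} (1997), 1--92.

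\bibitem{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, \emph{Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. \textbf{15} (1980), 27--37.

\bibitem{Man} J. F. Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9} (2005), 1147--1185.

\bibitem{MM} M. J. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. (2) \textbf{127} (1988), 199--227.

\bibitem{MW} M. J. Micallef and M. Y. Wang, \emph{Metrics with nonnegative isotropic curvature}, Duke Math. J. \textbf{72} (1993), 649--672.

\bibitem{OAI} OpenAI, \emph{Positive scalar curvature and uniform codimension-two width}, preprint dated September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.

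\bibitem{Sea} W. Seaman, \emph{On manifolds with nonnegative curvature on totally isotropic $2$-planes}, Trans. Amer. Math. Soc. \textbf{338} (1993), 843--855.

\bibitem{Str} R. S. Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983), 48--79.

\end{thebibliography}

\end{document}
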